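# The sharp Bishop–Phelps–Bollobás theorem and its extremal case from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chica, Kadets, Martín, Moreno-Pulido and Rambla-Barreno proved that the Bishop–Phelps–Bollobás modulus of a Banach space is at most $\sqrt{2\delta}$. They also proved that a space attaining this bound contains almost isometric copies of $\ell_\infty^{(2)}$. We derive both results, for every $\delta\in(0,2)$, from one identity with four nonnegative terms. The first term gives the bound, and the vanishing of the other three gives the copies, in the space and its dual at once. The proof uses only completeness and the Hahn–Banach theorem.

## 1. Introduction

Let $X\neq\{0\}$ be a real Banach space with closed unit ball $B_X$. Put
$$\Pi=\{(y,g)\in X\times X^*:\ \|y\|=\|g\|=g(y)=1\},$$
$$d(x,f)=\inf_{(y,g)\in\Pi}\max\{\|x-y\|,\|f-g\|\}.$$
The function $d$ is 1-Lipschitz for the maximum norm on $X\times X^*$. For $0<\delta<2$, the *Bishop–Phelps–Bollobás modulus* is
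$$\Phi_X(\delta)=\sup\{d(x,f):\ x\in B_X,\ f\in B_{X^*},\ f(x)>1-\delta\}.$$
The *spherical modulus* $\Phi_X^S(\delta)$ is the same supremum restricted to $\|x\|=\|f\|=1$. The moduli of a complex space are those of its underlying real space, as one sees by taking real parts of functionals. So what follows covers complex spaces too. The spaces $\ell_1^{(2)}$ and $\ell_\infty^{(2)}$ are always real.

**Theorem.** *Let $0<\delta<2$.*

**(a)** *For all $x\in B_X$ and $f\in B_{X^*}$ we have $d(x,f)\le\sqrt{2(1-f(x))}$. Hence $\Phi_X^S(\delta)\le\Phi_X(\delta)\le\sqrt{2\delta}$.*

**(b)** *If $\Phi_X(\delta)=\sqrt{2\delta}$, then for every $\varepsilon>0$ both $X$ and $X^*$ have a subspace $(1+\varepsilon)$-isomorphic to $\ell_\infty^{(2)}$. If $X$ is finite-dimensional, both contain $\ell_\infty^{(2)}$ isometrically.*

**(c)** *$\Phi_X(\delta)=\sqrt{2\delta}$ if and only if $\Phi_X^S(\delta)=\sqrt{2\delta}$.*

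### Previous proofs

Part (a) is the sharp form of the theorems of Bishop–Phelps [1] and Bollobás [2]. The Theorem, with $\delta<1/2$ in (b), is due to Chica, Kadets, Martín, Moreno-Pulido and Rambla-Barreno [3]. Their proof has three stages.

1. The bound [3, Theorem 2.1] is deduced from a quantitative lemma of Phelps [11, Corollary 2.2]. One tunes a parameter and renormalizes a functional, with three cases depending on $\delta$ and $\|f\|$.
2. The extremal problem is reduced from the ball to the sphere, which is (c) [3, Proposition 3.8]. This uses a strengthening of stage 1 for $\|f\|<1$, the principle of local reflexivity and, for $\delta>1$, the continuity of $\Phi_X^S$.
3. The spherical extremal problem is solved by several pages of analysis of support cones [3, Theorems 5.8 and 5.9].

Chica, Kadets, Martín, Merí and Soloviova [4] refined stage 1 to a sharp bound depending on $\|x\|$ and $\|f\|$, which can replace the first two ingredients of stage 2. They also gave a simpler, quantitative stage 3. It yields $\Phi^S_X(\delta)\le\sqrt{2\delta}\sqrt{1-\alpha(X)/3}$ for small $\delta$, where $\alpha(X)$ measures uniform non-squareness.

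Chica, Kadets, Martín and Merí [5] then gave a simple proof that $\Phi_X(\delta)<\sqrt{2\delta}$ in uniformly non-square spaces, and extended this to all $\delta\in(0,2)$. Theirs is the simplest earlier proof of (b) that I know. I did not have its full text at hand. As I recall it, it keeps Phelps's lemma and the reduction to the sphere, and analyses when renormalization can double an error.

### What is new

The statements are known, and the contribution is the proof. We replace all three stages by identity (2) below, which treats the vector and the functional symmetrically.

The proof of (a) and (b) needs no quantitative Bishop–Phelps lemma, tuned parameter or case analysis. It works directly on the ball, so no reduction to the sphere is needed, and (c) becomes a by-product. It also does not use reflexivity or the self-duality of uniform non-squareness. We do not reprove the quantitative refinements of [4].

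The only preparation is a qualitative density lemma, which we prove in full. It is a known fact about the duality mapping, in the tradition of Minty [9] and Moreau [10]. Our proof of it is the standard one, as in Lassonde [8, proof of Theorem 1.1].

## 2. Split pairs are dense

Say that $(x,f)\in X\times X^*$ *splits* if
$$x=ry-sv,\qquad f=rg+sh\qquad\text{for some }(y,g),(v,h)\in\Pi\text{ and }r,s\ge0. \tag{1}$$
In a Hilbert space every pair splits, with $ry=(f+x)/2$ and $sv=(f-x)/2$.

**Lemma.** *For each $x\in X$, the functionals $f$ such that $(x,f)$ splits are norm dense in $X^*$.*

We use two textbook facts, whose short proofs are recalled in the Appendix.

**(E)** (Ekeland [6].) If $F:X\to\mathbb R$ is continuous and bounded below and $\eta>0$, then some $z\in X$ satisfies $F(z+w)\ge F(z)-\eta\|w\|$ for all $w\in X$.

**(HB)** If $f_0$ is linear and $f_0\le q_1+q_2+q_3$ with each $q_i:X\to\mathbb R$ sublinear, then $f_0=f_1+f_2+f_3$ with linear $f_i\le q_i$.

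*Proof of the Lemma.* For $a\in X$ let
$$p_a(w)=\lim_{t\downarrow0}\frac{\|a+tw\|^2-\|a\|^2}{2t}.$$
This is the directional derivative of a convex function, so it is sublinear. It satisfies $p_a(w)\le\|a\|\|w\|$ and $p_a(-a)=-\|a\|^2$. Hence any linear $\ell\le p_a$ has $\|\ell\|\le\|a\|$ and $\ell(a)\ge\|a\|^2$. In other words, $(a,\ell)$ is $\|a\|$ times an element of $\Pi$ (any element, if $a=0$).

Given $f_0\in X^*$ and $\eta>0$, apply (E) to the function
$$F(z)=\tfrac12\|z\|^2+\tfrac12\|z-x\|^2-f_0(z),$$
which is bounded below by $-\frac12\|f_0\|^2$. Taking directional derivatives at the resulting point $z$ gives
$$f_0\le p_z+p_{z-x}+\eta\|\cdot\|.$$
By (HB) and the first paragraph, $f_0=f_1+f_2+f_3$ with
$$(z,f_1)=r(y,g),\qquad (z-x,f_2)=s(v,h),\qquad\|f_3\|\le\eta,$$
where $(y,g),(v,h)\in\Pi$ and $r,s\ge 0$. Thus $(x,f_1+f_2)$ splits, and $f_1+f_2$ is within $\eta$ of $f_0$. ∎

Since $B_{X^*}$ is the closure of its interior, the split pairs lying in $B_X\times B_{X^*}$ are dense in $B_X\times B_{X^*}$.

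## 3. Proof of the Theorem

### The identity

Let $(x,f)\in B_X\times B_{X^*}$ split as in (1). Then
$$s^2=(f-rg)(ry-x)=rf(y)+rg(x)-r^2-f(x),$$
that is,
$$1-f(x)=(1-r)^2+s^2+r\big(1-g(x)\big)+r\big(1-f(y)\big).$$
Doubling, we obtain
$$\boxed{\,2\big(1-f(x)\big)=\big(|1-r|+s\big)^2+\big(|1-r|-s\big)^2+2r\big(1-g(x)\big)+2r\big(1-f(y)\big).}\tag{2}$$
All four terms on the right are nonnegative. The first is at least $d(x,f)^2$, because
$$x-y=(r-1)y-sv\qquad\text{and}\qquad f-g=(r-1)g+sh$$
both have norm at most $|1-r|+s$.

### Proof of (a)

By (2), $d(x,f)^2\le2(1-f(x))$ for split pairs in $B_X\times B_{X^*}$. By density and continuity, this holds on all of $B_X\times B_{X^*}$. ∎

### Proof of (b)

Write $\sqrt{2\delta}=2k$, so that $0<k<1$. By density, there are split pairs $(x_n,f_n)\in B_X\times B_{X^*}$ with $f_n(x_n)>1-\delta$ and $d(x_n,f_n)\to2k$. Index their data in (1) by $n$.

The left side of (2) is less than $4k^2$, and the first term on the right is at least $d(x_n,f_n)^2\to4k^2$. So the first term tends to $4k^2$ and the other three tend to $0$.

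The first two terms give $s_n\to k$ and $|1-r_n|\to k$. Passing to a subsequence, $r_n\to1-\sigma k$ for some $\sigma\in\{-1,1\}$. This limit is positive, so the last two terms give
$$g_n(x_n)\to1,\qquad f_n(y_n)\to1.\tag{3}$$
By (1), $g_n(x_n)=r_n-s_ng_n(v_n)$ and $f_n(y_n)=r_n+s_nh_n(y_n)$. Therefore
$$\begin{pmatrix}g_n(y_n)&g_n(v_n)\\ h_n(y_n)&h_n(v_n)\end{pmatrix}\longrightarrow\begin{pmatrix}1&-\sigma\\ \sigma&1\end{pmatrix}.\tag{4}$$

Let $\varepsilon_n\to0$ be the largest absolute difference between corresponding entries of these two matrices. For $a,b\in\mathbb R$, test $ay_n+bv_n$ against $g_n$ and $h_n$, and test $ag_n+bh_n$ against $y_n$ and $v_n$. Since $\max\{|a+b|,|a-b|\}=|a|+|b|$, we get
$$\begin{aligned}(1-\varepsilon_n)(|a|+|b|)&\le\|ay_n+bv_n\|\le|a|+|b|,\\ (1-\varepsilon_n)(|a|+|b|)&\le\|ag_n+bh_n\|\le|a|+|b|.\end{aligned}\tag{5}$$
Thus $X$ and $X^*$ contain almost isometric copies of $\ell_1^{(2)}$, which is isometric to $\ell_\infty^{(2)}$ via $(a,b)\mapsto(a+b,a-b)$.

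If $X$ is finite-dimensional, pass to a subsequence along which $y_n,v_n,g_n,h_n$ converge. The limits satisfy (5) with $0$ in place of $\varepsilon_n$, so they span isometric copies. ∎

### Proof of (c)

The "if" direction follows from (a). For the converse, keep the sequences from (b). Fix $0<t<1$ and put $w_n=(1-t)x_n+ty_n\in B_X$. By (3), we have $\|f_n\|\to1$, $\|w_n\|\ge g_n(w_n)\to1$, and
$$\liminf_n f_n(w_n)\ge(1-t)(1-\delta)+t>1-\delta.$$
So for large $n$ the pair $(w_n/\|w_n\|,\,f_n/\|f_n\|)$ is admissible in the definition of $\Phi_X^S(\delta)$. It lies within $2t+o(1)$ of $(x_n,f_n)$. Hence $\Phi_X^S(\delta)\ge\sqrt{2\delta}-2t$, and we let $t\downarrow0$. ∎

## 4. Remarks

**Sharpness.** For completeness, we verify the example of [3, Example 2.5]. In $X=\ell_\infty^{(2)}$, with $0<k<1$, take $x=(1-2k,1)$ and $f=(k,1-k)$. Both have norm one, and $f(x)=1-2k^2$.

Let $(u,e)\in\Pi$, so that $e_iu_i=|e_i|$ for $i=1,2$. If $e_1>0$, then $u_1=1$ and $\|x-u\|\ge2k$. If $e_1\le0$, then
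$$\|f-e\|\ge(k+|e_1|)+\big(|e_2|-(1-k)\big)=2k.$$
Hence $d(x,f)\ge2k$. Letting $k\uparrow\sqrt{\delta/2}$ shows that both moduli of $\ell_\infty^{(2)}$ equal $\sqrt{2\delta}$.

This pair splits with
$$r=1-k,\quad s=k,\quad y=(1,1),\quad v=(1,-1),\quad g=(0,1),\quad h=(1,0),$$
which gives exactly the limit matrix in (4) with $\sigma=1$.

**Skewness.** The supremum of $h(y)-g(v)$ over $(y,g),(v,h)\in\Pi$ is the skewness of Fitzpatrick and Reznick [7]. They showed that it equals $2$ exactly when $X$ is not uniformly non-square. The step from (4) to (5) is the easy direction of their result.

## Appendix: the two textbook facts

*Proof of (E).* Put $S(a)=\{w:\ F(w)+\eta\|w-a\|\le F(a)\}$. This set is closed and contains $a$, and $b\in S(a)$ implies $S(b)\subset S(a)$. Starting from any $z_0$, choose $z_{n+1}\in S(z_n)$ with $F(z_{n+1})<\inf_{S(z_n)}F+2^{-n}$. For $w\in S(z_{n+1})$ we then have
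$$\eta\|w-z_{n+1}\|\le F(z_{n+1})-F(w)<2^{-n}.$$
By completeness, the nested closed sets $S(z_n)$ intersect in a single point $z$. Then $S(z)\subset\bigcap_nS(z_n)=\{z\}$, which gives (E). ∎

*Proof of (HB).* On the diagonal of $X^3$, the functional $(w,w,w)\mapsto f_0(w)$ is dominated by the sublinear function $q_1(w_1)+q_2(w_2)+q_3(w_3)$. Take a dominated linear extension to $X^3$ by the Hahn–Banach theorem, and let $f_i$ be its restriction to the $i$-th factor. ∎

## References

[1] E. Bishop and R. R. Phelps, *A proof that every Banach space is subreflexive*, Bull. Amer. Math. Soc. 67 (1961), 97–98.

[2] B. Bollobás, *An extension to the theorem of Bishop and Phelps*, Bull. London Math. Soc. 2 (1970), 181–182.

[3] M. Chica, V. Kadets, M. Martín, S. Moreno-Pulido and F. Rambla-Barreno, *Bishop–Phelps–Bollobás moduli of a Banach space*, J. Math. Anal. Appl. 412 (2014), 697–719; arXiv:1304.0376.

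[4] M. Chica, V. Kadets, M. Martín, J. Merí and M. Soloviova, *Two refinements of the Bishop–Phelps–Bollobás modulus*, Banach J. Math. Anal. 9 (2015); arXiv:1410.5570.

[5] M. Chica, V. Kadets, M. Martín and J. Merí, *Further properties of the Bishop–Phelps–Bollobás moduli*, Mediterr. J. Math. 13 (2016).

[6] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

[7] S. Fitzpatrick and B. Reznick, *Skewness in Banach spaces*, Trans. Amer. Math. Soc. 275 (1983), 587–597.

[8] M. Lassonde, *Brøndsted–Rockafellar property of subdifferentials of prox-bounded functions*, arXiv:1306.5466.

[9] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.

[10] J.-J. Moreau, *Proximité et dualité dans un espace hilbertien*, Bull. Soc. Math. France 93 (1965), 273–299.

[11] R. R. Phelps, *Support cones in Banach spaces and their applications*, Adv. Math. 13 (1974), 1–19.
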